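# Theory of Exact Level Locking in Parallel Quantum Wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two parallel quantum wires using the full many-electron Hamiltonian with the unscreened Coulomb interaction. We prove that at low density, for any fixed ratio of wire separation to electron spacing, the wires hold exactly equal numbers of electrons over a finite interval of detuning. Their exact Kohn–Sham levels then coincide, even though the wires are not identical. The critical detuning is determined by a classical minimization problem. For close wires it approaches $(\pi^2/12)\,e^2s^2n^3/4\pi\epsilon_0\epsilon$, where $s$ is the separation and $n$ is the total linear density. Consequences for experiment are outlined.

## I. Introduction

Sun and Kirczenow [1] found numerically, in the local density approximation (LDA), that corresponding transverse levels of two similar wires are drawn together as they begin to fill. In their calculations the splitting stays finite, and they argued that exchange removes the effect at very low density. Bosonization studies later predicted a second kind of locking, in which charge density waves in the two wires interlock [2] and hold the densities equal until a commensurate–incommensurate transition occurs [3–5]. These are the closest earlier results. They start from a linearized spectrum with effective couplings, so the critical detuning depends on a cutoff. Biwires have also been studied by quantum Monte Carlo methods [6]. We know of no proof that either kind of locking occurs in the ground state of the microscopic Coulomb Hamiltonian.

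Here we prove the second kind and determine its low-density threshold. There are two obstacles: the electrons have gapless density oscillations, and their interaction is not integrable at infinity. In Sec. II we define the model and its Kohn–Sham levels. In Sec. III we state and prove the result. In Sec. IV we consider experiments.

The system consists of wires A and B, of widths $w_a$ and $w_b$, whose axes are a distance $s$ apart. Each has one transverse mode, and there is no tunneling between them. The electrons have spin $1/2$ and move in a uniform background of donors with total linear density $n$. The bare level of A lies above that of B by a detuning $\Delta$.

## II. Many-Body Theory

We measure lengths in units of $1/n$ and energies in units of $e^2n/4\pi\epsilon_0\epsilon$. Quantum effects are then controlled by $h=(na_0^*)^{1/2}$, where $a_0^*$ is the effective Bohr radius. Positive constants $C,c$ may change from line to line but never depend on $h$ or on the length of the wires.

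The pair interactions are
$$V_{\alpha\alpha}(r)=(r^2+w_\alpha^2)^{-1/2},\qquad V_{ab}(r)=u(r)=(r^2+s^2)^{-1/2},\tag{1}$$
with $0\le w_\alpha\le1$. On a ring of length $L$ each is replaced by
$$V^L(r)=V(r)+\sum_{m\ne0}\Big[V(r+mL)-\frac1{|m|L}\Big].\tag{2}$$
The donors produce a uniform potential $2\ln L+O(1)$, and we absorb the $O(1)$ part into $\Delta$ and the chemical potential $\mu$. With $N=N_a+N_b$ and $Q=N_b-N_a$,
$$H=-\frac{h^2}2\sum_i\partial_i^2+W_L,\qquad W_L=\sum_{i<j}V^L_{\alpha_i\alpha_j}(x_i-x_j)-(2\ln L+\mu)N-\frac\Delta2Q.\tag{3}$$
A ground state is a state of lowest energy over all particle numbers.

Ground states are asymptotically neutral. Put $V_0(r)=1/(|r|+d)$ with $d=2(s+1)$. Then
$$V_{\alpha\beta}(r)\ge V_0(r)+\tfrac12d\,(|r|+d)^{-2}.\tag{4}$$
Since $V_0$ has a positive Fourier transform, $W_L\ge L[(\rho^2-2\rho)\ln L-C(\rho^2+\rho)]$, where $\rho=N/L$. Equally spaced wave packets have energy at most $-L\ln L+CL$. Hence $\rho\to1$ as $L\to\infty$.

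The exact Kohn–Sham system reproduces the uniform densities $n_a,n_b$ with free electrons at a common Fermi energy. For long wires its levels therefore satisfy, in ordinary units,
$$E_a-E_b=\frac{\pi^2\hbar^2}{8m^*}\,(n_b^2-n_a^2).\tag{5}$$
Thus $Q=0$ means exact level locking.

To define the threshold, take thin wires ($w_a=w_b=0$) and a classical configuration $Y$ of density $\rho$ on a ring of length $\Lambda$. The *staggered lattice* has equally spaced electrons that alternate between the wires. Its energy per length is
$$e(\rho)=\rho\sum_{k\ge1}\big[V_k(k/\rho)-\rho/k\big]+\rho^2\ln(\rho\Lambda)-(2\ln\Lambda+\mu)\rho,$$
where $V_k=u$ for odd $k$ and $V_k=1/r$ for even $k$. Define the excess energy $\mathcal E$ and the threshold $\Delta_c$ by
$$W_\Lambda(Y)=\Lambda e(\rho)+\mathcal E(Y)-\tfrac12\Delta Q,\tag{6}$$
$$\Delta_c(s)=\inf\{\,2\mathcal E(Y)/|Q|:\ \rho=1,\ Q\ne0,\ \Lambda\text{ arbitrary}\,\}.\tag{7}$$
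We write $\Delta_c^+(s)$ for the limit of $\Delta_c$ from the right.

## III. Analytical Results and Discussion

Let $E(Q)$ be the lowest energy of $H$ at $\Delta=0$ among states with imbalance $Q$.

**Theorem.** *Fix $s>0$ and $\mu$.*

*(a) $\Delta_c^+(s)>0$. For every $\Delta_*<\Delta_c^+(s)$ there is $\varepsilon>0$ such that, whenever $h,w_a,w_b,1/L<\varepsilon$,*
$$E(Q)\ge E(0)+\tfrac12\Delta_*|Q|\quad\text{for all }Q.\tag{8}$$
*Hence for $|\Delta|<\Delta_*$ every ground state has $N_a=N_b$.*

*(b) If $|\Delta|>\Delta_c(s)$, the wires are thin, and $h$ and $1/L$ are small enough, no ground state has $N_a=N_b$.*

*(c) $\Delta_c(s)/s^2$ is nonincreasing and tends to $\pi^2/12$ as $s\to0$. In particular, the thresholds in (a) and (b) coincide for all but countably many $s$.*

We first analyze classical thin wires, on a ring and then on the infinite line. We next show that the quantum ground state locally resembles the classical one. A Peierls argument converts this approximate statement into an exact one.

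### A. The classical threshold

Split the interaction into $u$, acting between all pairs, and $g=1/r-u$, acting within each wire. The function $g$ is decreasing, strictly convex and $O(r^{-3})$. Correspondingly $\mathcal E=\mathcal E_u+\mathcal E_g$. With $\gamma_t(r)=e^{-tr^2}$,
$$u=\int_0^\infty e^{-ts^2}\gamma_t\,\frac{dt}{\sqrt{\pi t}},\qquad g=\int_0^\infty(1-e^{-ts^2})\,\gamma_t\,\frac{dt}{\sqrt{\pi t}}.\tag{9}$$

We use a result of Cohn and Kumar [7]. For each $t,\rho>0$ there is a continuous integrable function $q\le\gamma_t$ with $\hat q\ge0$ and $\rho\hat q(0)-q(0)=\sum_{k\ne0}\gamma_t(k/\rho)$. By Poisson summation, $N'$ points on the ring have Gaussian energy per period at least
$$\frac1{2\Lambda}\sum_k\hat q(k)|Y_k|^2-\frac12N'q(0),\qquad Y_k=\sum_je^{-ikx_j}.\tag{10}$$
When $N'=\rho\Lambda$, the $k=0$ term and the last term add up to the lattice energy.

Apply (10) to all the electrons. Apply it also to each wire, with the function $q$ for density $\rho/2$, and use $N_a^2+N_b^2\ge N^2/2$. Both Gaussian excess energies are then nonnegative, so $\mathcal E_u,\mathcal E_g\ge0$. The weights in (9), divided by $s^2$, decrease with $s$. This proves the monotonicity in (c).

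Rescaling lengths gives $\mathcal E\ge\rho\Delta_c(\rho s)|Q|/2$. So if $\Delta=0$ or $|\Delta|<\Delta_c^+(s)$, there is $\theta>0$ such that
$$\mathcal E-\tfrac12\Delta Q\ge\theta\,\mathcal E\quad\text{for all }\rho\text{ near }1.\tag{11}$$

We need two further lower bounds on $\mathcal E$. First, $q(0)\ge0$ and $\rho\hat\gamma_t(0)\le\sum_k\gamma_t(k/\rho)$ imply $\int(\gamma_t-q)\le1/\rho$. Hence $\hat q\ge\hat\gamma_t-1/\rho\ge c/\sqrt t$ for $k^2\le t\le t_0$, with $t_0$ a small constant. Integrating over $t$ gives each long-wavelength mode in (10) a weight of at least $c\ln(1/|k|)$.

Fix a real Schwartz function $\vartheta$ with unit integral and $\hat\vartheta$ supported in $[-1,1]$. Let $f$ be the electron density convolved with $\ell^{-1}\vartheta(\cdot/\ell)$. For large $\ell$, Parseval's identity gives
$$\mathcal E_u\ge c\ln\ell\int_0^\Lambda(f-\rho)^2dx.\tag{12}$$

Second, following Hubbard's convexity argument [8], let $B_k$ be $g$ minus its tangent at $2k/\rho$. Let $r_{ik}$ be the distance from electron $i$ to its $k$th successor in the same wire. In each wire these distances sum to $k\Lambda$, so
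$$\mathcal E_g=\sum_{i,k}B_k(r_{ik}),\qquad B_k\ge0.\tag{13}$$
If one wire is empty there is an additional term of at least $c\Lambda$.

We can now finish the proof of (c). Place the sequence $(AB)^jB$ on the integers. It has $\mathcal E_u=0$ and $Q=1$, and letting $j\to\infty$ gives
$$\tfrac12\Delta_c\le\sum_kk\,[B_k(2k-1)+B_k(2k+1)]=\sum_{m\ge1}(-1)^{m+1}m\,g(m).\tag{14}$$
Since $g\simeq s^2/2r^3$, the right side is asymptotic to $\pi^2s^2/24$.

For the converse take $\rho=1$ and $Q>0$. We may assume both wires are occupied, since moving one electron in a long repetition of $Y$ changes the ratio in (7) arbitrarily little. Fix $K$ and $\delta<1/(2K+1)$. Order all electrons by position, and call a gap *strained* if it differs from 1 by more than $\delta$. Let $n_\delta$ be the number of strained gaps. For small $s$, $u$ lies above its tangent at every positive integer, so the analogue of (13) for $u$ gives $\mathcal E_u\ge c_\delta n_\delta$.

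Suppose $r_{ik}$ spans $m$ gaps, of which $j$ are strained. Then $r_{ik}\ge(m-j)(1-\delta)$, and $r_{ik}\le m(1+\delta)$ if $j=0$. For $k\le K$, convexity gives
$$B_k(r_{ik})\ge\beta_k^+(m-2k-j),\qquad B_k(r_{ik})\ge\beta_k^-(2k-m-2kj),$$
where $\beta_k^+=B_k\big((2k+1)(1-\delta)\big)$ and $\beta_k^-=B_k(2k-1+2k\delta)$. Use the first bound in A and the second in B. In each wire the values of $m$ sum to $kN$, and each gap is spanned $k$ times. Therefore
$$\mathcal E_g\ge Q\sum_{k\le K}k(\beta_k^++\beta_k^-)-C_Ks^2n_\delta .$$
For small $s$ the last term is absorbed by $\mathcal E_u$. Letting $s\to0$, then $\delta\to0$, then $K\to\infty$ reproduces the constant in (14).

### B. Rigidity of the infinite crystal

Call a configuration $X$ on the line *admissible* if the number of electrons in an interval $J$ is at most $C(1+|J|)$, and equals $(1+o(1))|J|$ uniformly as $|J|\to\infty$. Given a constant $\varphi$, the electrons outside a bounded interval $I$ create in wire $\alpha$ the potential
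$$U_\alpha(x)=\varphi+\sum_j\big[\mathbf 1_{x_j\notin I}\,V_{\alpha\alpha_j}(x-x_j)-V_0(x_j)\big].\tag{15}$$
The series converges absolutely. Let $W(Y|X)$ be the energy of a finite configuration $Y$ placed in $I$ in this potential, including its $\mu$ and $\Delta$ terms. Let $X_I$ be the part of $X$ in $I$. Call $X$ *locally optimal* if, for some $\varphi$, we have $W(X_I|X)\le W(Y|X)$ for all $I$ and $Y$, with no restriction on particle numbers.

**Lemma 1.** *If $\Delta=0$ or $|\Delta|<\Delta_c^+(s)$, every admissible, locally optimal configuration is a staggered lattice of unit spacing.*

*Proof.* We close a long interval $I$, of length $\Lambda$, into a ring. Its ends are chosen at least a fixed distance from all electrons. Let $N$ and $\rho$ refer to $X_I$. We compare $X_I$ with alternating, equally spaced configurations $Y$ that contain $N$ or $N\pm1$ electrons and begin half a spacing from the end.

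*The cost of closing.* For $Y$ either a competitor or $X_I$, write its density as $\rho_Y+\zeta_Y'$, with $\zeta_Y=0$ at both ends of $I$. Let $\tilde\zeta_Y$ be the periodic continuation of $\zeta_Y$ outside $I$. Write the density of $X$ outside $I$ as $\rho+\eta'$, with $\eta=0$ at both ends. Define
$$\mathcal K(\zeta,\eta)=\int_Idx\int_{I^c}dy\;\zeta(x)\,u''(x-y)\,\eta(y).$$
Then
$$W(Y|X)-W_\Lambda(Y)=c_0+c_1N_Y+\Gamma(Y)-\mathcal K(\zeta_Y,\eta)+\tfrac12\mathcal K(\zeta_Y,\tilde\zeta_Y)+O\!\Big(\frac{\ln\Lambda}\Lambda\Big).\tag{16}$$
Here $c_0,c_1$ do not depend on $Y$. The term $\Gamma(Y)$ is the $g$-interaction of $Y$ with the exterior, minus half its $g$-interaction with its own images. It is bounded, and distant electrons contribute little to it.

To obtain (16), note that uniform charge on the whole line produces a constant potential. The uniform parts of the exterior and of the images therefore produce constants minus $\rho\,u*\mathbf 1_I$ and $\rho_Y\,u*\mathbf 1_I$, respectively. The nonuniform parts give the $\mathcal K$ terms after integration by parts. What remains is an affine function of $N_Y$, a term $(N_Y-N)^2O(\ln\Lambda/\Lambda)$, and $(\rho_Y-\rho)\int\zeta_Y'\,(u*\mathbf 1_I)$. The last vanishes for $X_I$. For a competitor it is $O(\ln\Lambda/\Lambda)$, because $|\zeta_Y|\le1$.

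Let $t(x)=1+\operatorname{dist}(x,\partial I)$, and define on $I$ or on $I^c$
$$\|\zeta\|^2=\int\zeta^2\,t^{-2}\min\{1,(\Lambda/t)^{5/2}\}\,dx.$$
We have $|u''(x-y)|\le C\,(t(x)+t(y))^{-3}$. The Schur test for $t(y)\le\Lambda$, and the Schwarz inequality beyond, give $|\mathcal K(\zeta,\eta)|\le C\|\zeta\|\|\eta\|$. Also $\|\tilde\zeta\|\le C\|\zeta\|$.

Now let $f$ be the density of $X$ smoothed as in (12). Up to $O(\ell)$, the functions $\zeta_X$ and $\eta$ are integrals of $f-\rho$ starting from the nearest end. Hardy's inequality gives
$$\|\zeta_X\|^2+\|\eta\|^2\le C_\ell+C\sum_{i\ge0}2^{-5i/2}\int_{2^iI}(f-\rho)^2,\tag{17}$$
where $2^iI$ is the concentric dilation and $C$ is independent of $\ell$.

*The excess energy is bounded.* Take the competitor with $N$ electrons, for which $\mathcal E$, $Q$ and $\|\zeta_Y\|$ are bounded. Local optimality, (11) and (16) give
$$\mathcal E(X_I)\le C\,(1+\|\zeta_X\|^2+\|\eta\|^2).\tag{18}$$
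Closing $I$ changes $f$ by at most $C_\ell$ in $L^2(I)$. So (12), (17) and (18) imply
$$\ln\ell\int_I(f-\rho)^2\le C_\ell+C\sum_{i\ge0}2^{-5i/2}\int_{2^iI}(f-\rho)^2 .\tag{19}$$

Let $A_j=\min_c\int_{-2^j}^{2^j}(f-c)^2$. This sequence is nondecreasing and $O(2^j)$. Given a large $j_0$, choose $j\ge j_0$ to maximize $4^{-j}A_j$, and take the ends of $I$ within distance 1 of $\pm2^j$. Then $A_{j+i}\le4^iA_j$. Comparing the means of $f$ on successive dyadic intervals gives
$$\int_{2^iI}(f-\rho)^2\le C4^iA_j+C_\ell2^i.$$
Thus (19) becomes $(\ln\ell-C)A_j\le C_\ell$.

We now fix $\ell$ large. Then $A_{j_0}$ is bounded independently of $j_0$. Since the mean of $f$ tends to 1, we conclude that $f-1\in L^2(\mathbb R)$. By (17) and (18), $\mathcal E(X_I)\le C$ for every long $I$.

*The configuration contains nearly perfect stretches.* Apply this bound and (13) to long intervals far to the right or left. In each wire, all but a bounded number of gaps lie within any prescribed distance of 2. Suitable translates of $X$, in both directions, therefore converge to two lattices of spacing 2 with some offset $\sigma$.

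For an interval of length $2m$ in such a stretch, $\mathcal E$ tends to $m\sum_k[u(\sigma+2k)-u(1+2k)]$. This must stay bounded as $m\to\infty$. By Jacobi's product formula, $\sum_k\gamma_t(\sigma+2k)$ has its only minimum at $\sigma=1$ modulo 2. Hence $\sigma=1$ by (9).

*The excess energy vanishes.* Let the ends of $I$ tend to $\pm\infty$ so that $X$, seen from either end, converges to the staggered lattice with an A electron at $1/2$. Use competitors that begin with A and have $N$ electrons if $N$ is even. If $N$ is odd, average over the two competitors with $N\pm1$ electrons.

The affine terms in (16) cancel, and the terms $\Gamma$ have a common limit. Since $e''=O(\ln\Lambda)$, the averaged ring energy of the competitors is $\Lambda e(\rho)+o(1)$.

Moreover, $\|\zeta_X-\zeta_Y\|\to0$. The region $t\le T$ contributes $o(1)$ by convergence at the ends. The region $t>T$ contributes at most $C/T$, plus a multiple of $\Lambda(\rho-1)^2$, plus the Hardy integral of $f-1$. The last two tend to zero, as one sees by splitting $f-1$ into a compactly supported part and a remainder that is small in $L^2$.

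Local optimality and (11) now give $\mathcal E(X_I)\to0$. By (13), every gap in each wire equals 2. The offset is 1, as already shown. ∎

### C. Local structure of the quantum ground state

We first remove the fermionic signs [9]. Let $H_+$ be the operator (3) acting on functions that are symmetric within each species (wire and spin) and vanish when two electrons of one species meet. In each sector of particle numbers its lowest energy satisfies
$$E_+\le E_{\rm fermion}\le E_++\pi^2h^2N/2L^2.\tag{20}$$
The first inequality follows by taking the modulus of the fermion wave function. For the second, multiply a nonnegative ground state by $\prod_{i<j}\operatorname{sgn}\sin[\pi(x_i-x_j)/L]$ for each species, and by $\exp(i\pi\sum x_j/L)$ for each species of even size.

To detect an imbalance we use a local version of the Lieb–Schultz–Mattis twist [10]. Let $S$ be a smooth step, rising from 0 to 1 on $[-2,2]$, with $\sum_kS'(x+2k)=1/2$. Set
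$$Z(y)=\prod_j\exp[2\pi i\,\tau_jS(x_j-y)],$$
where $\tau_j=1$ in B and $\tau_j=-1$ in A. Around the ring, $Z$ has winding number $-Q$. On every staggered lattice of unit spacing it equals the same constant $Z_*$.

Divide the ring into $\lfloor L\rfloor$ equal cells, labeled by their left ends $y$. Define
$$D_y=1-\chi_0\Big(K_1^{-1}\sum_j\xi(x_j-y)^2\Big)\,\chi_0\Big(K_2\int_y^{y+2}|Z-Z_*|^2\Big).$$
Here $\chi_0$ is a smooth cutoff, equal to 1 on $[0,1]$ and 0 on $[2,\infty)$, and $\xi$ is a smooth bump equal to 1 on $[-2,4]$. The first factor bounds the number of nearby electrons, and hence $|Z'|$. Choosing $K_1$ and then $K_2$ large, we obtain three properties:

- $D_y\in[0,1]$ is smooth and local, with $\sum_j|\partial_jD_y|^2\le C$.
- $D_y=0$ on the staggered lattice.
- $D_y<1$ implies $Z\ne-Z_*$ throughout the cell.

For any set $\mathcal A$ of cells, let $\psi$ be a ground state of $H_{\mathcal A}=H_+-\sqrt h\sum_{y\in\mathcal A}D_y$, with energy $E_{\mathcal A}$. Brackets denote averages in $|\psi|^2$. The neutrality argument of Sec. II still applies. For a real Lipschitz function $F$,
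$$\big(F\psi,(H_{\mathcal A}-E_{\mathcal A})F\psi\big)=\tfrac12h^2\langle|\nabla F|^2\rangle.$$
It follows that
$$\langle F^2\mathcal G\rangle\le\tfrac12h^2\langle|\nabla F|^2\rangle+C\sqrt h\,\langle F^2\rangle,\tag{21}$$
where $\mathcal G$ is the decrease in $W_L$ under either of two operations.

1. *Removal of electron $i$.* For fixed $x_i$, the remaining electrons form a trial state.
2. *Replacement of the electrons in $I$ by wave packets of width $\sqrt h$ at fixed distinct interior points $Y$.* Here $F$ must vanish when an electron is near an end of $I$. The kinetic energy then splits into inner and outer parts. Tracing out the interior and inserting the packets gives a mixture of trial states.

The long range of the interaction makes it necessary to control the potential. Define
$$\Phi(y)=\sum_jV_0^L(y-x_j)-2\ln L,\qquad \mathcal N(y)=\sum_j(|y-x_j|+d)^{-2},$$
where the second sum includes periodic images. Then $|\Phi'|\le\mathcal N$ and $\sum_j|\partial_j\Phi(y)|^2\le C\mathcal N(y)$.

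**Lemma 2.** *For large $L$, every $\kappa\ge1$, and $h\le h(\kappa)$,*
$$\langle e^{\pm\kappa\Phi(y)}\rangle\le e^{C\kappa},\qquad\langle e^{c\kappa\mathcal N(y)}\rangle\le e^{C\kappa},\tag{22}$$
*uniformly in $y$ and $\mathcal A$.*

*Proof.* The transform $\hat V_0(k)=\int_0^\infty2te^{-td}(t^2+k^2)^{-1}dt$ is a Stieltjes function of $k^2$ that diverges at zero. Its reciprocal is therefore a Bernstein function vanishing at zero [11], so $V_0$ is the potential density of a symmetric Lévy process.

Stopping this process when it leaves $(-R,R)$ gives $V_0=m_R+P_R*V_0$. Here $P_R$ is a probability measure on $|z|\ge R$, and $m_R\ge0$ vanishes outside $(-R,R)$. Since $m_R(r)\ge V_0(r)-V_0(R-|r|)$, the mass $T_R=\int m_R$ is positive and tends to infinity with $R$. Comparing Fourier coefficients on the ring gives
$$\Phi(y)-P_R*\Phi(y)=\sum_jm_R(y-x_j)-\rho T_R.\tag{23}$$
Averaging (23) over $R\ge d$ with weight $d/R^2$ gives a probability measure $P$ such that
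$$\Phi-P*\Phi\ge c\,\mathcal N-C.\tag{24}$$

Let $M_\pm=\sup_y\langle e^{\pm\kappa\Phi(y)}\rangle$, which is finite for finite $L$. To bound $M_+$, fix a small $R$. If no electron lies within $R$ of $y$, then (23) and Jensen's inequality bound the contribution to $\langle e^{\kappa\Phi(y)}\rangle$ by $e^{-T_R/2}M_+$.

Otherwise we remove an electron. By (4), removing one within $2R$ of $y$ gains at least $\Phi(y)+c\mathcal N(y)-C$. Let $\chi_i=\chi(x_i-y)$, where $\chi\ge0$ is smooth, equals 1 on $[-R,R]$, and is supported in $[-2R,2R]$. Put $A=\sum_i\chi_i^2\le C\mathcal N$. Since $\chi'^2\le C\chi$, we have $\sum_i\chi_i'^2\le C(1+A\mathcal N)$. Summing (21) over $i$ with $F=\chi_ie^{\kappa\Phi(y)/2}$ gives, for small $h$,
$$\big\langle e^{\kappa\Phi}A\,(\Phi+\tfrac12c\mathcal N-C)\big\rangle\le Ch^2M_+ .$$
The integrand exceeds $e^{\kappa\Phi}A$ when $\Phi\ge C+1$, and is always at least $-e^{C'\kappa}$. Consequently $M_+\le(e^{-T_R/2}+Ch^2)M_++e^{C\kappa}$, which bounds $M_+$.

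To bound $M_-$, choose $K$ so that $\mathcal N(y)\ge K$ implies $\Phi(y)\ge P*\Phi(y)+1$, using (24). This event contributes at most $e^{-1}M_-$.

When $\mathcal N(y)\le2K$, the number of nearby electrons is bounded. At least one of a fixed finite list of points near $y$ is then a fixed distance from all electrons. Inserting an electron there costs at most $\Phi(y)+C$. For each point on the list, apply (21) with $F$ equal to $e^{-\kappa\Phi(y)/2}$ times smooth cutoffs enforcing these two conditions. Summing over the list gives
$$M_-\le(e^{-1}+C\kappa^2h^2)M_-+e^{C\kappa}.$$
This bounds $M_-$. The bound on $\mathcal N$ follows from (24) and the Schwarz inequality. ∎

**Lemma 3.** *Let $h,w_a,w_b,1/L\to0$, and let $\Delta$ tend to a value allowed in Lemma 1. Then $\langle D_y\rangle\to0$, uniformly in $y$, $\mathcal A$ and $\psi$.*

*Proof.* Suppose this fails along a sequence, and place the offending cell at $y=0$. By Lemma 2 the pair $(X,\Phi(0))$ converges in law along a subsequence. In the limit, $D_0$ has a positive mean.

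Letting $\kappa\to\infty$ in (22) shows that $\mathcal N\le C$ almost surely in the limit. In the same way, integrating (23) over an interval $J$ shows that its electron number differs from $|J|$ by at most $C|J|/T_R+CR$ for every $R\ge1$. Thus $X$ is admissible.

Fix $I$ and $Y$ with rational coordinates. In (21), take $F$ to be a smooth, compactly supported function of $\Phi(0)$ and of finitely many smooth local sums over the electrons of each wire. Require it to bound the local electron number and to vanish when an electron is near an end of $I$. The right side of (21) then tends to zero.

The gain $\mathcal G$ tends to $W(X_I|X)-W(Y|X)$, with $\varphi=\Phi(0)$. Indeed, electrons beyond distance $R$ contribute $O(1/R)$ in mean. Also $F^2\mathcal G\ge-C(1+\mathcal N(0))$, and the only singular terms in $\mathcal G$ are positive. Fatou's lemma therefore gives
$$\big\langle F^2\,[W(X_I|X)-W(Y|X)]\big\rangle\le0$$
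in the limit.

Such functions $F$ generate all events on which the ends of $I$ are unoccupied. The bracket is therefore almost surely nonpositive for all rational $I$ and $Y$ with unoccupied ends, and by continuity for all $I$ and $Y$. So $X$ is locally optimal. Lemma 1 then gives $D_0=0$, a contradiction. ∎

Let $E_0$ be the ground-state energy of $H_+$. Using $\psi$ as a trial state for $H_+$, we obtain for small parameters
$$H_+-\sqrt h\sum_{y\in\mathcal A}D_y\ \ge\ E_0-\tfrac14\sqrt h\,|\mathcal A|\qquad\text{for every }\mathcal A.\tag{25}$$
The error is proportional to $|\mathcal A|$ and does not grow with $L$. This is what allows an exact conclusion without a spectral gap.

### D. Exact locking

We now use a Peierls argument in imaginary time, in the spirit of Ref. [12]. Suppose that $H_+$ has a ground state $\psi\ge0$ in a sector with $Q\ne0$. Its Feynman–Kac measure describes a stationary, reversible diffusion $X_t$, with generator $\tfrac12h^2\nabla^2+h^2\nabla\ln\psi\cdot\nabla$.

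Divide time into slabs of duration $1/h$. A *block* is a cell during one slab. Call it *bad* if $D_y(X_t)=1$ at some time in that slab.

The Lyons–Zheng decomposition [13] follows from applying Itô's formula forward and backward in time. It expresses each increment of $D_y(X_t)$ as half the sum of the increments of a forward and a backward martingale. A bad block is therefore of one of three kinds:

1. $D_y\ge1/2$ throughout the slab.
2. The forward martingale moves by at least $1/4$ from its initial value in the slab.
3. The backward martingale does so.

Fix a set of $m$ blocks. By the Feynman–Kac formula and (25), applied slab by slab, the exponential of $\sqrt h\sum\int D_y\,dt$ over these blocks has mean at most $\exp(m/4\sqrt h)$. The probability that all are of the first kind is thus at most $\exp(-m/4\sqrt h)$.

For the second kind, stop each martingale increment when its modulus reaches $1/4$, and add the increments with prescribed signs. Since $D_y$ is local and has bounded gradient, the sum has quadratic variation at most $Chm$. The exponential martingale inequality, summed over the signs, bounds the probability by $2^me^{-cm/h}$. Reversibility gives the same bound for the third kind.

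There are $3^m$ assignments of kinds, and in each of them one kind accounts for at least $m/3$ blocks. For small $h$, the probability that all $m$ blocks are bad is therefore at most $16^{-m}$.

Consider the space-time cylinder formed by $M$ slabs. Suppose no chain of bad blocks, touching at sides or corners, joins its two ends. By planar duality, some closed curve then circles the cylinder within good blocks. On this curve $Z\ne-Z_*$, so $Z$ has winding number zero. But $Z$ is continuous on the cylinder and has winding number $-Q\ne0$.

A joining chain must therefore exist with probability one. There are at most $L\,8^m$ self-avoiding chains of $m$ blocks starting in the first slab, so
$$1\le L\sum_{m\ge M}2^{-m}.$$
This is false for large $M$. Hence, in the regime of Lemma 3, every minimizing sector of $H_+$ has $Q=0$.

*Proof of (b).* Choose $Y$ with $\rho=1$ and $\mathcal E(Y)<\Delta Q(Y)/2$, interchanging the wires if necessary. A ground state with $N_a=N_b$ would have energy at least $Le(N/L)$, with $N/L\to1$. Repeat $Y$ around the ring with $N+O(1)$ electrons, dilating it slightly to fit, and use wave packets of width $\sqrt h$. This state has energy at most $Le(N/L)-cL+ChL+o(L)$, which is lower for small $h$ and large $L$. The argument applies to both $H$ and $H_+$.

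*Proof of (a).* Lemma 1 holds at $\Delta=0$ without any assumption on $\Delta_c$. So the minimizing sectors of $H_+$ have $Q=0$ for all $\Delta$ in a fixed neighborhood of zero, once $h$ and $1/L$ are small. By (b), $\Delta_c(s)>0$ for every $s$. Monotonicity of $\Delta_c/s^2$ then gives $\Delta_c^+(s)>0$.

Now choose a positive $\Delta_1$ between $\Delta_*$ and $\Delta_c^+(s)$. At both $\Delta=\pm\Delta_1$, the minimizing sectors of $H_+$ have $Q=0$. This is inequality (8) for $H_+$, with $\Delta_1$ in place of $\Delta_*$. By (20), passing to fermions loses at most $\pi^2h^2/L$. For large $L$ this is less than $(\Delta_1-\Delta_*)/2$, which proves (8). ∎

### E. Summary

Exact locking occurs under the following conditions.

1. Each wire has one transverse mode, and tunneling is absent.
2. The widths and the effective Bohr radius are small compared with the electron spacing, at a fixed ratio of separation to spacing.
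3. The detuning is below $\Delta_c^+(s)$.

Equation (8) says that the energy has a cusp at $n_a=n_b$. For uniform solutions at a given total density, a differentiable energy functional gives $n_a=n_b$ at only one detuning. Such solutions therefore cannot reproduce this plateau. Table I compares the two forms of locking.

**Table I.** Locking in the LDA and in the exact low-density theory.

| | LDA [1] | Present result |
|---|---|---|
| Level splitting | Reduced | Zero |
| Origin | Density-of-states singularity | Commensurability |
| Low density | Suppresses locking | Produces locking |
| Levels | Higher pairs | Lowest pair |
| Basis | Numerical | Proof |

The theorem makes no claim about the higher pairs studied in Ref. [1]. Because the proof uses compactness, it also gives no numerical value for $\varepsilon$.

## IV. Experimental Implications

The quantity to measure is the difference between the two densities as a bias is applied between the wires. It should remain zero over a finite bias interval. In ordinary units, the low-density threshold obeys
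$$\Delta_c\le\frac{\pi^2}{12}\,\frac{e^2s^2n^3}{4\pi\epsilon_0\epsilon},$$
with asymptotic equality as $ns\to0$. For GaAs with $s=100$ nm and $1/n=200$ nm, this scale is about 0.1 meV. These values correspond to $h\approx0.2$, and the proof does not decide whether that is small enough.

Weak tunneling rounds the plateau only by a controlled amount. A tunneling term of amplitude $t_\perp$ has norm at most $t_\perp N$, and it has zero mean in a balanced state. Equation (8) then gives, for the ground state with tunneling,
$$\frac{\langle|N_a-N_b|\rangle}N\le\frac{2t_\perp}{\Delta_*-|\Delta|}.$$
This favors samples with a high, thin barrier. No locking was seen in the strongly tunnel-coupled wires of Ref. [14], which lie outside the regime treated here.

In conclusion, two dilute Coulomb wires have exactly equal densities and Kohn–Sham levels over a finite range of detuning, at every separation. The width of that range is set by the classical energy per transferred electron. An explicit density bound and the extension to higher subbands remain open.
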